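\documentclass[12pt,reqno,oneside]{amsproc}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,geometry,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\op}{\mathrm{op}}
\setlist[enumerate]{label=(\alph*),itemsep=4pt,topsep=6pt}
\setlist[itemize]{label=$\triangleright$,itemsep=4pt,topsep=6pt}

\title{Filling acyclic configurations one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constantin, Fritz, Perrone and Shapiro proved that a simplicial set is (inner)
span complete exactly when it has fillers for all (directed) acyclic
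configurations. We give a short proof of both versions by a single induction:
join two non-adjacent vertices with the largest number of common neighbours, and
repeat. Each step fills one basic span, and in the directed case this span is
automatically inner. We also give short proofs of their classification and
factorization of pushouts in the simplex category, and of the resulting criteria
for completeness, by computing these pushouts as pullbacks of finite intervals.
All proofs are self-contained.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the nerve of a category, two simplices which agree on a common face, and
which between them contain a full string of consecutive edges, are faces of a
unique simplex on the union of their vertices. Asking only for existence leads
to the \emph{inner span complete} simplicial sets of Constantin, Fritz, Perrone
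and Shapiro~\cite{CFPS}. Dropping the requirement on consecutive edges as well
gives their \emph{span complete} simplicial sets. Examples range from
quasicategories and certain bar constructions to joint probability distributions.

The main theorem of~\cite{CFPS}, stated there as Theorems~5.9 and~5.14, says
that gluing two simplices at a time already accounts for much larger shapes:
\emph{a simplicial set is (inner) span complete if and only if it has fillers
for all (directed) acyclic configurations.} The original proof starts from
perfect elimination orderings of chordal graphs and passes through Graham
reduction to the running intersection property. A further induction produces a
directed form of that property, and the maximal simplices are then glued in
order. The gluing squares are recognized as pushouts by means of a calculus of
$\vee$-decompositions in the simplex category $\Delta$. Separate factorization
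theorems show that it suffices to fill \emph{basic} spans, which lack only one
edge of a simplex.

Our proof uses none of these steps. Given an acyclic configuration, take two
non-adjacent vertices $u<v$ with as many common neighbours as possible. Every
induced path from $u$ to $v$ then has two edges. This one fact does two jobs. It
shows that the edge $uv$ can be added, by filling a basic span, without losing
acyclicity. Applied to a shortest path inside $\{u,u+1,\ldots,v\}$, it also shows
that this span is inner. So the undirected theorem, the directed theorem and the
reduction to basic spans come out of the same induction. The proof is in
Section~\ref{sec:lifting}, which is independent of
Sections~\ref{sec:gaps}--\ref{sec:complete}.

Those three sections treat the other principal results of~\cite{CFPS}, which
concern pushouts in $\Delta$. In Section~\ref{sec:gaps} we record a monotone map
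by its sequence of gaps, which are the fibre sizes of the dual map of intervals.
In Section~\ref{sec:pushouts}, the classification of pushouts
(Theorem~\ref{thm:pushout}) becomes the remark that a rectangle is linearly
ordered only if one of its sides has at most one element. Their factorization
(Theorem~\ref{thm:factor}) takes one induction. Section~\ref{sec:complete}
deduces the reduced criteria for completeness. We do not revisit the results on
exactness or the examples in~\cite{CFPS}.

The theorems are those of~\cite{CFPS}, and several of our tools are classical.
The undirected filler theorem has its roots in work of Vorob'ev~\cite{Vorobev}
on probability distributions and of Beeri, Fagin, Maier and
Yannakakis~\cite{BFMY} on databases. That a chordal graph can be completed one
edge at a time goes back to Rose, Tarjan and Lueker~\cite{RTL}. Grone, Johnson,
S\'a and Wolkowicz~\cite{GJSW} used this to complete positive definite matrices,
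and our induction follows their pattern. The closest combinatorial statement is
due to Culbertson, Guralnik and Stiller~\cite[Theorem~8]{CGS}, who prove it with
elimination orderings. Vertices joined only by induced paths with two edges are
the \emph{two-pairs} of~\cite{HHM}, and maximizing the number of common neighbours
is a device from the study of even pairs~\cite{Meyniel,Hertz}. The duality
between $\Delta$ and intervals is due to Joyal~\cite{Joyal}. What we add is the
use of these tools here, and in particular the observation that a two-pair always
gives an inner span when the spine is present.

\subsection*{Weakly cartesian squares}

A commuting square of sets is a \emph{weak pullback} if the comparison map from
its initial corner to the pullback is surjective. Such squares can be pasted
horizontally and vertically. For a simplicial set $X$, we write $\Comp(X)$ for
the class of squares in $\Delta$ that $X$ turns into weak pullbacks.

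\subsection*{Simplicial terminology}

The objects of $\Delta$ are the ordinals $[n]=\{0,\ldots,n\}$. Injective monotone
maps are \emph{cofaces} and surjective ones are \emph{codegeneracies}. The
\emph{generating maps} are the cofaces $d^i$, which skip $i$, and the
codegeneracies $s^i$, which take the value $i$ twice. Commuting squares are
labelled
\begin{equation}\label{square}
\begin{tikzcd}
{[m]} \arrow{r}{f} \arrow{d}[swap]{g} & {[p]} \arrow{d}{h} \\
{[q]} \arrow{r}{k} & {[n]}
\end{tikzcd}
\end{equation}
and are considered up to reflection in the diagonal. A square is \emph{trivial}
if two parallel sides are identities. It is \emph{balanced} if it consists of
cofaces and is a pushout of sets. A \emph{basic coface square} is a balanced
square in which $f$ and $g$ are generating maps. A pushout in $\Delta$ is
\emph{concrete} if it is also a pushout of sets.

\section{Gaps and cuts in the simplex category}\label{sec:gaps}

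We begin with coordinates on the maps of $\Delta$.

\begin{defn}
Given $f:[m]\to[p]$, put $f(-1)=-1$ and $f(m+1)=p+1$. The \emph{gap sequence} of
$f$ is
\[
a_i=f(i)-f(i-1),\qquad 0\le i\le m+1.
\]
\end{defn}

By taking partial sums, maps out of $[m]$ correspond bijectively to sequences of
$m+2$ nonnegative integers whose first and last entries are positive. Cofaces
have all $a_i\ge1$, and codegeneracies have all $a_i\le1$. The gap sequences of
$d^i$ and $s^{i-1}$ consist of ones, except in position $i$, where they have a
$2$ and a $0$ respectively.

An \emph{interval} is a finite linear order with at least two elements. Let
$\Int$ be the category of intervals and monotone maps preserving both endpoints.
A \emph{cut} of $[n]$ is a monotone map $[n]\to[1]$. Writing $c_t$ for the cut
which vanishes on exactly $t$ elements, the cuts form an interval
$[n]^*=\{c_0<\cdots<c_{n+1}\}$. Precomposition with $f$ gives a map
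$f^*:[p]^*\to[m]^*$.

\begin{lemma}[cf.~\cite{Joyal}]\label{lem:duality}
The fibre of $f^*$ over $c_i$ has $a_i$ elements, and
$(-)^*:\Delta^\op\to\Int$ is an equivalence of categories.
\end{lemma}

\begin{proof}
We have $c_tf=c_i$ exactly when $f(i-1)<t\le f(i)$. So $f^*$ is a map of
intervals with the stated fibres. A monotone map between finite linear orders
amounts to the list of its fibre sizes, and it preserves the endpoints exactly
when the first and last sizes are positive. Hence $(-)^*$ is fully faithful.
Every interval is isomorphic to some $[n]^*$.
\end{proof}

\section{Pushout squares in $\Delta$}\label{sec:pushouts}

From now on, $(a_i)$ and $(b_i)$ denote the gap sequences of the maps $f$ and $g$
in~\eqref{square}.

\subsection*{Pushouts via gaps}

Duality lets us decide existence and compute the pushout at the same time.

\begin{thm}\label{thm:pushout}
The maps $f$ and $g$ have a pushout in $\Delta$ if and only if
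\[
\min(a_i,b_i)\le1\qquad\text{for all }0\le i\le m+1.
\]
In that case, the gap sequence of $h$ is obtained by writing each $b_i$ exactly
$a_i$ times, and that of $k$ by writing each $a_i$ exactly $b_i$ times.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:duality}, we are asking for a pullback of $f^*$ and $g^*$ in
$\Int$. Consider the componentwise ordered set
\[
P=\{(x,y)\in[p]^*\times[q]^* \mid f^*x=g^*y\}.
\]
If $P$ is linearly ordered, then it is an interval and is the required pullback.
Conversely, let $L$ be a pullback in $\Int$. The elements of any interval are the
same as the maps into it from the three-element interval. The monotone map
$L\to P$ is therefore bijective, so $P$ is linearly ordered.

The part of $P$ over $c_i$ is an $a_i\times b_i$ rectangle, and it lies entirely
below the parts over later cuts. Thus $P$ is linearly ordered exactly when each
rectangle has a side with at most one element. Finally, $h^*$ is the projection
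$P\to[p]^*$, which has a fibre of size $b_i$ above each of the $a_i$ elements
over $c_i$. The case of $k$ is symmetric.
\end{proof}

\begin{remark}
The inequalities for $1\le i\le m$, for $i=0$ and for $i=m+1$ are the three
conditions of~\cite[Corollary~3.3]{CFPS}. The formula says that $h$ has slope
$b_i$ between $f(i-1)$ and $f(i)$, and that $k$ has slope $a_i$ between $g(i-1)$
and $g(i)$. So the portion of the square over the $i$th gap is trivial if $a_i$
or $b_i$ equals $1$. Otherwise one of them is $0$, and this portion of $[n]$ is a
single point. These portions are the $\vee$-components listed
in~\cite[Theorem~3.2]{CFPS}.
\end{remark}

\subsection*{Pushouts via composition}

A pushout is \emph{basic} if $f$ and $g$ are generating maps. By
Theorem~\ref{thm:pushout}, the possible pairs $(f,g)$ are
\[
\begin{array}{ll@{\qquad\quad}ll}
\text{(I)} & (d^i,d^j) \text{ with } i\ne j, &
\text{(II)} & (d^i,s^{j-1}) \text{ with } i\ne j,\\[3pt]
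\text{(III)} & (d^i,s^{i-1}), &
\text{(IV)} & (s^i,s^j).
\end{array}
\]
The next result is~\cite[Theorem~3.10]{CFPS}, together with a supplement which
controls the types that occur.

\begin{thm}\label{thm:factor}
A square in $\Delta$ is a pushout if and only if it is pasted from basic pushouts
and from trivial squares on generating maps or identities. The pieces can be
chosen so that each pair of corresponding gaps in the span of a piece comes from
some $(a_i,b_i)$ by moving the entries weakly towards $1$.
\end{thm}

\begin{proof}
Pushouts are closed under pasting. For the converse, put $w(0)=1$ and
$w(a)=2(a-1)$ for $a\ge1$. Let $w(f)=\sum_i w(a_i)$, and induct on $w(f)+w(g)$.

If each of $f,g$ is a generating map or an identity, we are done. Otherwise we
may assume that $f$ is neither. Pick $i$ with $a_i\ne1$, and factor $f=f_1f_0$ as
follows.
\begin{itemize}
\item If $a_i=0$, then $f_0=s^{i-1}$, and $f_1$ is obtained by deleting the gap
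$a_i$.
\item If $a_i\ge2$, then $f_0=d^i$, and $f_1$ is obtained by replacing the gap
$a_i$ with the two gaps $1$ and $a_i-1$. In this case $b_i\le1$.
\end{itemize}
By Theorem~\ref{thm:pushout}, the maps $f_0$ and $g$ have a pushout. Its side $g'$
opposite to $g$ is obtained by deleting $b_i$ in the first case and by repeating
$b_i$ in the second. Our square now factors as
\[
\begin{tikzcd}
{[m]} \arrow{r}{f_0} \arrow{d}[swap]{g} &
\bullet \arrow{r}{f_1} \arrow{d}[swap]{g'} & {[p]} \arrow{d}{h} \\
{[q]} \arrow{r} & \bullet \arrow{r} & {[n]}
\end{tikzcd}
\]
and the right half is a pushout because the left half and the rectangle are.

We have $w(f)=w(f_0)+w(f_1)$ with both terms positive, so the induction
hypothesis applies to the left half. In the first case $w(g')\le w(g)$. In the
second, $w(g')\le w(g)+1$ while $w(f_0)=2$. Either way
$w(f_1)+w(g')<w(f)+w(g)$, so it applies to the right half too. Both halves have
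pairs of gaps of the form claimed.
\end{proof}

\section{Completeness properties}\label{sec:complete}

The criteria of~\cite[Theorem~4.4]{CFPS} can now be read off.

\begin{thm}
For a simplicial set $X$, the class $\Comp(X)$ contains the squares in the left
column of a row below if and only if it contains those in the right column.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l}
pushouts of two cofaces & type (I)\\
pushouts of a coface and a codegeneracy & types (II), (III)\\
all pushouts & types (I), (II), (III)\\
concrete pushouts & types (I), (II)\\
balanced squares & basic coface squares
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
Each right entry is contained in the left one. For the fourth row, this holds
because in types (I) and (II) the map $k$ misses just one point, which is the
image under $h$ of the one point missed by $f$.

For the converse, note that $\Comp(X)$ is closed under pasting and contains the
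trivial squares. It also contains those of type (IV). For $(s^i,s^i)$, this is
the injectivity of $s_i$. For $(s^i,s^{j+1})$ with $i\le j$, the pushout is
$s^js^i=s^is^{j+1}$. Suppose that $s_ix=s_{j+1}y$, and put $z=d_iy$. Applying
$d_i$ gives $x=s_jz$. Then $s_{j+1}y=s_is_jz=s_{j+1}s_iz$, so $y=s_iz$.

The first three rows now follow from Theorem~\ref{thm:factor}. So does the
fourth, since a concrete pushout has no pair with $a_i\ge2$ and $b_i=0$, or vice
versa. Indeed, $h$ would then identify $f(i)$ with the point $f(i-1)+1$, which is
outside the image of $f$.

For the last row, let $A$ and $B$ be the images of $h$ and $k$ in a nontrivial
balanced square. Choose chains $(A_r)$ and $(B_s)$ from $A\cap B$ to $A$ and to
$B$, adding one element at a time. The sets $A_r\cup B_s$ subdivide the square
into a grid of basic coface squares.
\end{proof}

\section{Lifting conditions and acyclic configurations}\label{sec:lifting}

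This section proves the main theorem, using nothing from
Sections~\ref{sec:gaps}--\ref{sec:complete}.

A \emph{complex} on a finite linearly ordered set $V$ is a downward closed family
of subsets of $V$, called faces, whose union is $V$. We write $\Delta^T$ for the
complex of all subsets of $T$. The \emph{spine} of $V$ consists of the pairs of
consecutive elements. We regard a complex $S$ on $[n]$ as a simplicial subset of
$\Delta^n$, and say that $X$ \emph{has fillers for $S$} if every map $S\to X$
extends to $\Delta^n$.

\begin{defn}[\cite{CFPS}]
A simplicial set $X$ is \emph{span complete} if $\Comp(X)$ contains the balanced
squares. It is \emph{inner span complete} if $\Comp(X)$ contains the pushout
squares of cofaces.
\end{defn}

A balanced square is the square of inclusions of $A\cap B$, $A$, $B$ and $[n]$,
where $A\cup B=[n]$ and $A\cap B\ne\emptyset$. We call the complex
$\Delta^A\cup\Delta^B$ its \emph{span}. A map from the span to $X$ is a pair of
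simplices agreeing on the face $A\cap B$. Hence the square is in $\Comp(X)$
exactly when $X$ has fillers for its span.

A span is \emph{inner} if it contains the spine. It is \emph{basic} if $n\ge2$
and its faces are the subsets not containing both of two given vertices $u<v$. A
basic span is inner exactly when some vertex lies between $u$ and $v$.

\begin{lemma}\label{lem:inner}
A commuting square~\eqref{square} in which $f$ and $g$ are cofaces is a pushout
in $\Delta$ if and only if it is balanced and its span is inner.
\end{lemma}

\begin{proof}
A function on $[n]$ is monotone as soon as it is monotone on each pair in the
spine. This gives the ``if'' direction.

Conversely, let the square be a pushout in $\Delta$. Let $U$ be the pushout of
sets and $\theta:U\to[n]$ the comparison map. It is surjective, because for each
$j$ there are two monotone maps $[n]\to[1]$ which differ only at $j$.

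The elements of $[m]$ divide the remaining elements of $[p]$ and $[q]$ into $m+2$
blocks. Order $U$ linearly, extending the orders of $[p]$ and $[q]$, by putting
the elements of $[p]$ first within each block. The universal property gives a
monotone left inverse $[n]\to U$ of $\theta$, so $\theta$ is an order
isomorphism. In particular, the square is balanced. The same argument works with
the elements of $[q]$ put first, so the two orders on $U$ coincide. Thus no block
meets both $[p]$ and $[q]$, and any two consecutive elements lie together in
$[p]$ or together in $[q]$.
\end{proof}

So $X$ is (inner) span complete exactly when it has fillers for all (inner) spans.

\subsection*{Combinatorial acyclicity}

The \emph{graph} of a complex is its $1$-skeleton. A graph is \emph{chordal} if
every cycle of length at least four has a chord. A path is \emph{induced} if it
has no chord.

\begin{defn}\label{def:acyclic}
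A complex is \emph{acyclic} if its graph is chordal and every clique of the graph
is a face. An acyclic complex on $[n]$ is an \emph{acyclic configuration} if it
is connected, and a \emph{directed acyclic configuration} if it contains the
spine.
\end{defn}

The condition on cliques says that whenever the complex contains the boundary of
a simplex with at least three vertices, it contains that simplex. So this is
condition~(b) of~\cite[Theorems~5.5 and~5.11]{CFPS}. The other two descriptions
of acyclicity given there are covered by Proposition~\ref{prop:other} below.

\begin{lemma}\label{lem:glue}
If $S$ is an acyclic complex on $V$ and $T\cap V\in S$, then $S\cup\Delta^T$ is
acyclic. In particular, every (inner) span is a (directed) acyclic configuration.
\end{lemma}

\begin{proof}
No new faces appear inside $V$, so we need only consider cliques and cycles
through some $t\in T\setminus V$. All neighbours of $t$ lie in $T$. Hence such a
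clique lies in $T$, and in such a cycle of length at least four, the two
neighbours of $t$ are joined by a chord. For spans, take $S=\Delta^A$ and $T=B$.
\end{proof}

\subsection*{Adding one edge}

All the graph theory that we need is in the following lemma.

\begin{lemma}\label{lem:pair}
Let $G$ be a chordal graph which is not complete. Among all pairs of distinct
non-adjacent vertices, choose $u,v$ whose set $K$ of common neighbours has the
largest size. Then $K$ is a clique, and every induced path from $u$ to $v$ has
exactly two edges.
\end{lemma}

\begin{proof}
Two non-adjacent vertices of $K$ would form a chordless $4$-cycle with $u$ and
$v$, so $K$ is a clique.

Suppose that $u=x_0,x_1,\ldots,x_\ell=v$ is an induced path with $\ell\ge3$. No
vertex of $K$ lies on it. Each $w\in K$ is adjacent to both ends of the path, and
hence to every $x_i$: otherwise $w$ and the segment between two successive
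neighbours of $w$ would form a chordless cycle of length at least four. So the
non-adjacent vertices $x_0$ and $x_2$ have all of $K\cup\{x_1\}$ as common
neighbours, contrary to the choice of $u,v$.
\end{proof}

\begin{thm}\label{thm:main}
For a simplicial set $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is span complete.
\item $X$ has fillers for all basic spans.
\item $X$ has fillers for all acyclic configurations.
\end{enumerate}
The same holds with inner span completeness, basic inner spans and directed
acyclic configurations.
\end{thm}

\begin{proof}
In both versions, (c)$\Rightarrow$(a)$\Rightarrow$(b) follows from
Lemmas~\ref{lem:inner} and~\ref{lem:glue}. Assume (b), and let $S$ be a (directed)
acyclic configuration on $[n]$ with graph $G$. We extend a given map $S\to X$ by
induction on the number of edges missing from $G$. If none is missing, then
$S=\Delta^n$. Otherwise take $u<v$ and $K$ from Lemma~\ref{lem:pair}, and put
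\[
T=K\cup\{u,v\},\qquad S'=S\cup\Delta^T.
\]

\emph{The map extends to $S'$.} Since $K$ is a clique, $S\cap\Delta^T$ consists
of the subsets of $T$ not containing both $u$ and $v$. Take a shortest path from
$u$ to $v$ in $G$. In the directed case, take instead a shortest path among those
inside $\{u,u+1,\ldots,v\}$, which exists because $G$ contains the spine. This
path is induced, so it has the form $u,w,v$ with $w\in K$. Thus $|T|\ge3$, and in
the directed case $u<w<v$. This makes $S\cap\Delta^T$ a basic (inner) span in
$\Delta^T$. By (b), the map extends from $S\cap\Delta^T$ to $\Delta^T$, and
therefore from $S$ to $S'$.

\emph{The complex $S'$ is again a (directed) acyclic configuration.} Its graph is
$G$ with the edge $uv$ added, so it remains connected and retains the spine. Any
new clique contains $u$ and $v$, and so lies in $T$. A chordless cycle of length
at least four would have to use the edge $uv$. Removing that edge would leave an
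induced path in $G$ from $u$ to $v$ with at least three edges, which
Lemma~\ref{lem:pair} excludes.

As $S'$ misses one edge fewer than $S$, the induction is complete.
\end{proof}

\begin{remark}
The proof exhibits $S\hookrightarrow\Delta^n$ as a composite of pushouts of basic
(inner) span inclusions, one for each missing edge. It therefore applies equally
to unique fillers, and to lifting properties of maps $X\to Y$.
\end{remark}

\begin{ex}
The choice of edge matters. The triangulated pentagon with triangles $012$, $024$
and $234$ misses the edges $03$, $14$ and $13$. Their endpoints have two, two and
one common neighbours respectively, so the proof adds $03$ or $14$ first. Adding
$13$ first would also fill a basic inner span, but it would create the chordless
cycle $0,1,3,4$.
\end{ex}

\subsection*{Other forms of acyclicity}

Two further conditions on a complex $S$ are used in~\cite{CFPS}.
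\begin{itemize}
\item \emph{Graham acyclicity.} Either $S$ has no vertices, or some vertex $v$
lies in only one maximal face $T$ and deleting $v$ leaves a Graham acyclic
complex. The directed form requires at each step that the predecessor and
successor of $v$ among the current vertices, if they exist, lie in $T$.
\item \emph{The running intersection property.} The maximal faces can be listed
as $T_1,\ldots,T_r$ so that, with $V_j=T_1\cup\cdots\cup T_j$, each
$T_j\cap V_{j-1}$ with $j\ge2$ lies in an earlier $T_i$. The directed form
requires that any two consecutive elements of $V_j$ lie together in $T_j$ or
together in $V_{j-1}$.
\end{itemize}
They are shown there to be equivalent to Definition~\ref{def:acyclic}. We do not
need that equivalence to obtain the main theorem in these forms too.

\begin{prop}\label{prop:other}
Theorem~\ref{thm:main} remains true if acyclic configurations are defined as the
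connected complexes satisfying either condition above, and directed acyclic
configurations as the complexes satisfying its directed form.
\end{prop}

\begin{proof}
Either condition builds $S$ by repeatedly attaching a simplex $\Delta^T$ as in
Lemma~\ref{lem:glue}, so $S$ is acyclic. In the directed forms, any two
consecutive vertices at a given stage lie in $T$ or were already consecutive at
the previous stage. By induction, each stage contains its spine. Hence
(b)$\Rightarrow$(c) still holds.

For (c)$\Rightarrow$(b), a basic span has just the two maximal faces
$[n]\setminus\{u\}$ and $[n]\setminus\{v\}$. The vertex $u$ lies only in the
second, and deleting it leaves a simplex. So both conditions hold, and their
directed forms hold when $u$ and $v$ are not consecutive. The equivalence of (a)
and (b) does not mention acyclicity.
\end{proof}

\end{document}
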